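\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{teo}[lm]{Theorem}
\newtheorem{coro}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\newtheorem{defi}[lm]{Definition}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}

\title[Fractional Makai inequality]{The sharp fractional Makai inequality\\ in convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constant in Makai's inequality for Sobolev-Slobodecki\u{\i} spaces of order $(s,p)$. This inequality bounds the $L^q$ Poincar\'e-Sobolev constant of a convex set from below, in terms of a moment of the distance from the boundary. We cover all dimensions, all $0<s<1$ and all $1\le q<p<\infty$. The proof combines the superharmonicity of the signed distance with a calibration carried along the heat flow. Sharp bounds in terms of volume and perimeter follow.
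\end{abstract}

\maketitle
\begin{center}
\begin{minipage}{9cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{The classical Makai inequality}
Let $K\subset\R^N$ be a bounded open convex set, and let $d_K(x)$ be the distance of $x\in K$ from $\partial K$. The {\it torsional rigidity} of $K$ is
\[
T(K)=\sup_{u\in C^\infty_0(K)}\int_K\big(2\,u-|\nabla u|^2\big)\,dx.
\]
{\it Makai's inequality} states that
\begin{equation}
\label{makai}
T(K)\le \int_K d_K^2\,dx,
\end{equation}
and thin sets show that the constant $1$ cannot be lowered. Makai \cite{Ma} proved this in the plane. Prinari and Zagati \cite{PZ} extended it to all dimensions and all exponents $1\le q<p<\infty$. If $\lambda_{p,q}(K)$ is the infimum of $\int_K|\nabla u|^p\,dx$ among the $u\in C^\infty_0(K)$ with unit $L^q$ norm, their sharp estimate reads
\begin{equation}
\label{localpq}
\lambda_{p,q}(K)\ge \frac{\lambda_{p,q}((0,1))}{2^p}\,\left(\Big(1+\frac{p\,q}{p-q}\Big)\int_K d_K^\frac{p\,q}{p-q}\,dx\right)^{-\frac{p-q}{q}}.
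\end{equation}
Both proofs cut a polytope into segments orthogonal to its facets, and use a one-dimensional inequality on each segment.
\par
Here is a proof of \eqref{makai} which involves no cutting, and which is a model for what follows. Since $d_K$ is concave, we have
\[
\int_K\langle\nabla d_K,\nabla\varphi\rangle\,dx\ge 0
\]
for every nonnegative Lipschitz function $\varphi$ with compact support in $K$. Given $u\in C^\infty_0(K)$, take
\[
\varphi=d_K\,\sigma^2,\qquad\mbox{ where }\quad \sigma=\left(\frac{u}{d_K}-\frac{d_K}{2}\right)_+.
\]
From $|\nabla d_K|=1$ we get
\[
\langle\nabla d_K,\nabla\varphi\rangle=2\,\sigma\,\langle\nabla d_K,\nabla u\rangle-\sigma^2-2\,d_K\,\sigma\le |\nabla u|^2-2\,u+d_K^2,
\]
and \eqref{makai} follows by integration.
\par
The function $\sigma$ has a simple meaning. Consider the torsion function $r\mapsto r\,(2\ell-r)/2$ of the interval $(0,2\ell)$, and freeze it at its maximal value for $r\ge\ell$. As $\ell$ varies, the resulting graphs fill the first quadrant. Then $\sigma(x)$ is the slope of the graph passing through $(d_K(x),u(x))$.

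\subsection{Main result}
We are concerned with the best constant in the nonlocal counterpart of \eqref{localpq}. For $0<s<1$ and an open set $\Omega\subset\R^N$, we set
\[
[u]^p_{W^{s,p}(\R^N)}=\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+s\,p}}\,dx\,dy,\qquad
\lambda^s_{p,q}(\Omega)=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{[u]^p_{W^{s,p}(\R^N)}}{\|u\|^p_{L^q(\Omega)}}.
\]
For $\sigma>0$ we also need the constant
\[
C_{N,\sigma}=\pi^\frac{N-1}{2}\,\frac{\Gamma\left(\frac{1+\sigma}{2}\right)}{\Gamma\left(\frac{N+\sigma}{2}\right)}.
\]

\begin{teo}[Sharp fractional Makai inequality]
\label{teo:main}
Let $0<s<1$ and $1\le q<p<\infty$. Set
\[
\theta=\frac{s\,p\,q}{p-q}\qquad\mbox{ and }\qquad \mathcal{M}=\frac{C_{N,s\,p}\,\lambda^s_{p,q}((0,1))}{2^{s\,p}\,(1+\theta)^\frac{p-q}{q}}.
\]
Then every bounded open convex set $K\subset\R^N$ satisfies
\begin{equation}
\label{main}
\lambda^s_{p,q}(K)\,\left(\int_K d_K^{\,\theta}\,dx\right)^\frac{p-q}{q}\ge\mathcal{M}.
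\end{equation}
The constant $\mathcal{M}$ is optimal in every dimension. For $N=1$ equality holds. For $N\ge2$ and any $K$ as above, the left-hand side of \eqref{main} converges to $\mathcal{M}$ along the stretched sets
\begin{equation}
\label{stretch}
K^\varrho=\big\{(\varrho\,x',x_N)\,:\,(x',x_N)\in K\big\},\qquad\mbox{ as }\varrho\to+\infty.
\end{equation}
\end{teo}

\begin{oss}[The torsional rigidity]
\label{oss:torsion}
For $p=2$ and $q=1$ the constant is explicit. Let $(-\Delta)^s$ be the operator with symbol $|\xi|^{2s}$. Let $T_s(K)$ be the integral of the solution of $(-\Delta)^s w=1$ in $K$ which vanishes outside $K$. Then \eqref{main} becomes (see Corollary \ref{coro:torsion})
\begin{equation}
\label{torsion}
T_s(K)\le\frac{\pi}{4^s\,\Gamma\left(s+\frac12\right)^2}\,\int_K d_K^{2s}\,dx.
\end{equation}
This constant is independent of $N$. It tends to Makai's constant $1$ as $s\nearrow1$.
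\end{oss}

\begin{oss}[What Hardy's inequality gives]
\label{oss:hardy}
Brasco and Cinti \cite{BC} proved that convex sets support the fractional Hardy inequality
\[
\mathfrak{h}\,\int_K\frac{|u|^p}{d_K^{s\,p}}\,dx\le[u]^p_{W^{s,p}(\R^N)},\qquad u\in C^\infty_0(K).
\]
By H\"older's inequality, this gives \eqref{main} with $\mathfrak{h}$ in place of $\mathcal{M}$. To our knowledge, no better estimate of this form was available. The best $\mathfrak{h}$ was found in \cite{BBZ} for $p=2$ and for $s\,p\ge1$, after \cite{BD,FMT}. For the quadratic form of $(-\Delta)^s$ it equals $\Gamma(s+1/2)^2/\pi$. Thus even the sharp Hardy inequality misses \eqref{torsion} by the factor $4^s$.
\end{oss}

\subsection{Method of proof}
The Gagliardo seminorm couples all pairs of points, so it does not split along the normal segments used in \cite{Ma,PZ}. We follow instead the argument given above, in which the solutions of the one-dimensional problems form a {\it field of extremals}.
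\par
We write the kernel $|x-y|^{-N-s\,p}$ as a superposition of heat kernels, and we decompose $u$ into its superlevel sets. We are then left with estimating
\[
\int_E P_t 1_F\,dx,\qquad E,F\subset K,
\]
where $P_t$ is the heat semigroup. The exponents $s$ and $p$ have disappeared from this quantity, which is why no restriction on them is needed.
\par
The estimate is Proposition \ref{prop:heat}, the core of the paper. We let the superlevel sets of the one-dimensional solutions evolve by the heat equation, forward in time for $F$ and backward for $E$. At each time we freeze the profiles at their maximum, and we compose them with the signed distance from $\partial K$. We then compare these functions with the evolution of $1_F$. Convexity of $K$ gives the right sign to all the terms containing the Laplacian of the distance, and every step is an identity for the extremals on an interval.

\begin{oss}[Related results and techniques]
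For $p=q=2$, the sharp lower bound in terms of the inradius of a convex set is due to Ba\~nuelos, Lata\l a and M\'endez-Hern\'andez \cite{BLM,MH}, whose proof rests on multiple integral inequalities. For $q<p$ and general open sets, Franzina \cite{Fr} related the positivity of $\lambda^s_{p,q}$ to the summability of the fractional torsion function. In the local case, sharp bounds in terms of volume and perimeter have recently been obtained in all dimensions in \cite{AGS,PP}. Corollary \ref{coro:perimeter} is their fractional version.
\par
Fields of extremals for nonlocal energies were developed by Cabr\'e, Erneta and Felipe-Navarro \cite{CEF}. Their leaves solve the equation in the given domain. Ours solve it on intervals of varying length, and the comparison takes place along the heat flow. Semigroup proofs of two-set inequalities are well known in Gaussian noise stability, see for instance \cite{MN}. Finally, in \eqref{barrier} we compare with a supporting half-space, as in \cite[Proposition 3.2]{BC}, where that argument is attributed to De Philippis.
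\end{oss}

\subsection{Plan of the paper}
Section \ref{sec:2} collects what we need on the distance function and on the one-dimensional problem. The inequality for the heat kernel is proved in Section \ref{sec:3}, and Theorem \ref{teo:main} in Section \ref{sec:4}. Section \ref{sec:consequences} contains the applications. The one-dimensional solutions are constructed in Appendix \ref{app}.

\section{Preliminaries}
\label{sec:2}

\subsection{Notations}
We write $J_p(\alpha)=|\alpha|^{p-2}\,\alpha$ and $r\wedge\ell=\min\{r,\ell\}$, and we set
\[
I_\ell=(0,2\ell),\qquad\ell\ge0.
\]
The heat kernel in dimension $n$ is $g^n_t(x)=(4\pi t)^{-n/2}\,e^{-|x|^2/(4t)}$, and $P_t$ is the convolution with it. We only use $n=1$ and $n=N$.
\par
By scaling, for every $\sigma>0$ there is $c=c(N,\sigma)>0$ such that the measure $d\mu_\sigma=c\,t^{-1-\sigma/2}\,dt$ satisfies the first of the identities
\begin{equation}
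\label{subord}
\int_0^\infty g^N_t(x)\,d\mu_\sigma(t)=\frac{1}{|x|^{N+\sigma}},\qquad\int_0^\infty g^1_t(r)\,d\mu_\sigma(t)=\frac{C_{N,\sigma}}{|r|^{1+\sigma}}.
\end{equation}
The second one follows by integrating the first in $N-1$ variables.

\subsection{The signed distance}
Let $K\subset\R^N$ be a bounded open convex set, with support function $h_K$ and inradius $R_K\le(\diam K)/2$. The function
\begin{equation}
\label{delta}
\delta(x)=\min_{|\nu|=1}\big(h_K(\nu)-\langle x,\nu\rangle\big),\qquad x\in\R^N,
\end{equation}
equals $d_K$ in $K$ and $-\mathrm{dist}(\cdot,K)$ outside $K$. It is concave on $\R^N$ and $|\nabla\delta|=1$ almost everywhere. In particular, its level sets are negligible and
\begin{equation}
\label{super}
\int_{\R^N}\langle\nabla\delta,\nabla\varphi\rangle\,dx\ge0,\qquad\mbox{ for every nonnegative }\varphi\in W^{1,1}(\R^N).
\end{equation}
The sets $K_r=\{\delta>r\}$ are convex and decrease with $r$. Hence their perimeter $\Per(K_r)$ is nonincreasing. Thus there is a finite positive measure $\mm_K$ on $(0,R_K]$ such that $\mm_K((r,R_K])=\Per(K_r)$ for almost every $r\in(0,R_K)$. By the coarea formula and Tonelli's Theorem,
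\begin{equation}
\label{coarea}
\int_K\phi(d_K)\,dx=\int\left(\int_0^\ell\phi(r)\,dr\right)d\mm_K(\ell),
\end{equation}
for every Borel function $\phi\ge0$.

\subsection{A field of one-dimensional solutions}
\label{sec:field}
We will first work with integrable kernels. Let $1\le q<p<\infty$, and let $\mu\ne0$ be a finite positive measure with compact support in $(0,+\infty)$. We call $M$ its total mass and set
\begin{equation}
\label{kernels}
k_n=\int g^n_t\,d\mu(t),\qquad\alpha_0=(2\,M)^{-\frac{1}{p-q}}.
\end{equation}
The next result is proved in Appendix \ref{app}.

\begin{prop}
\label{prop:field}
There is a family $\{U_\ell\}_{\ell\ge0}$ of bounded functions on $\R$ with the following properties:
\begin{itemize}
\item[(i)] $U_\ell=0$ outside $[0,2\ell]$, while for every $r\in[0,2\ell]$ we have $U_\ell(r)\ge\alpha_0$ and
\begin{equation}
\label{EL}
2\int_\R J_p\big(U_\ell(r)-U_\ell(y)\big)\,k_1(r-y)\,dy=U_\ell(r)^{q-1};
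\end{equation}
\item[(ii)] on $[0,2\ell]$, $U_\ell(r)$ is a strictly decreasing function of $|r-\ell|$;
\item[(iii)] $U_\ell(r)$ is nondecreasing in $\ell$, it is jointly continuous on $\{(\ell,r):0\le r\le2\ell\}$, and $U_0(0)=\alpha_0$;
\item[(iv)] $U_\ell(0)\to+\infty$ as $\ell\to+\infty$.
\end{itemize}
\end{prop}

\section{A two-set inequality for the heat kernel}
\label{sec:3}

In this section $L>0$ and $t>0$ are fixed.

\begin{defi}
A {\it chain} is a family $\mathcal{A}=\{A_\ell\}_{0\le\ell\le L}$ of possibly empty intervals
\[
A_\ell=\big(\ell-a(\ell),\ell+a(\ell)\big)\subset I_\ell,
\]
such that $a\ge0$ is continuous and $A_\ell\subset A_{\ell'}$ for $\ell\le\ell'$. For $r\in A_L\cap(0,L]$ we set
\[
e_\mathcal{A}(r)=\inf\{\ell\,:\,r\wedge\ell\in A_\ell\}.
\]
Given a second chain $\mathcal{B}=\{B_\ell\}_{0\le\ell\le L}$, we define
\[
\gamma_{\mathcal{A},\mathcal{B}}(r)=\big(P_t1_{B_e}\big)(r\wedge e),\qquad\mbox{ where }e=e_\mathcal{A}(r).
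\]
\end{defi}

The condition $r\wedge\ell\in A_\ell$ means that $A_\ell$ meets $(-\infty,r]$. Therefore it holds for all $\ell>e_\mathcal{A}(r)$.
\par
Let $\Omega$ be a bounded open convex set, in any dimension, with $\diam\Omega\le L$. We call a pair of measurable sets $E,F\subset\Omega$ {\it admissible} if $d_\Omega(E)\subset A_L$ and $d_\Omega(F)\subset B_L$. For such a pair we set
\[
\mathcal{D}_\Omega(E,F)=\int_EP_t1_F\,dx-\int_E\gamma_{\mathcal{A},\mathcal{B}}(d_\Omega)\,dx-\int_F\gamma_{\mathcal{B},\mathcal{A}}(d_\Omega)\,dx.
\]
For example, $(A_\ell,B_\ell)$ is admissible in $\Omega=I_\ell$ when $0<\ell\le L/2$.

\begin{prop}
\label{prop:heat}
Let $\mathcal{A},\mathcal{B}$ be two chains, and let $K\subset\R^N$ be a bounded open convex set with $\diam K\le L$. Then every admissible pair $E,F\subset K$ satisfies
\begin{equation}
\label{heat}
\mathcal{D}_K(E,F)\le\frac12\int\mathcal{D}_{I_\ell}(A_\ell,B_\ell)\,d\mm_K(\ell).
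\end{equation}
\end{prop}

\begin{proof}
We split the argument into five steps.
\vskip.2cm\noindent
{\bf Step 1: the frozen profiles.} The half-lengths $a(\ell)$ and $b(\ell)$ of $A_\ell$ and $B_\ell$ are continuous and nondecreasing. We use
\[
\eta=\ell+a(\ell)+b(\ell)\in[0,\Lambda],\qquad\Lambda=L+a(L)+b(L),
\]
as a new parameter. Then $\ell,a,b$ are nondecreasing Lipschitz functions of $\eta$, vanishing at $\eta=0$. We set
\[
W(\tau,c,\rho)=\int_{-c}^cg^1_\tau(\rho-y)\,dy.
\]
For $0<\tau<t$ and $r\in\R$, we define
\[
w(\tau,\eta,r)=W\big(\tau,b,(\ell-r)_+\big),\qquad z(\tau,\eta,r)=W\big(t-\tau,a,(\ell-r)_+\big).
\]
In other words,
\[
w=(P_\tau1_{B_\ell})(r\wedge\ell)=\max_{(-\infty,r]}P_\tau1_{B_\ell},\qquad z=(P_{t-\tau}1_{A_\ell})(r\wedge\ell)=\max_{(-\infty,r]}P_{t-\tau}1_{A_\ell}.
\]
Hence $w$ and $z$ are nondecreasing in both $\eta$ and $r$, and they vanish for $\eta=0$.
\par
We denote derivatives by subscripts. The function $W$ is smooth and $W_\rho(\tau,c,0)=0$. It follows that $w$, $w_\tau$ and $w_r$ are Lipschitz in $(\eta,r)$, and that $w_\eta=W_c\,b'+W_\rho\,\ell'$ is Lipschitz in $r$ for almost every $\eta$. The same is true for $z$. Since $W$ solves the heat equation and $W(\tau,c,0)$ is nonincreasing in $\tau$, we have
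\begin{equation}
\label{defects}
\begin{split}
w_{rr}-w_\tau&=-W_\tau(\tau,b,0)\,1_{\{r>\ell\}}\ge0,\\
z_{rr}+z_\tau&=-W_\tau(t-\tau,a,0)\,1_{\{r>\ell\}}\ge0.
\end{split}
\end{equation}
Thus the function
\[
\kappa(\tau,r)=\int_0^\Lambda\Big[(z_{rr}+z_\tau)\,w_\eta+(w_{rr}-w_\tau)\,z_\eta\Big]\,d\eta
\]
is nonnegative and vanishes for $r\le0$. It depends neither on $K$ nor on $N$.
\par
In integrals over $\R^N$, these functions are always evaluated at $r=\delta(x)$. For $\tau$ in a compact subset of $(0,t)$, the profiles and the derivatives that we use are bounded and have Gaussian decay as $r\to-\infty$, uniformly in $\eta$. This justifies the integrations by parts and the uses of \eqref{super} below.
\vskip.2cm\noindent
{\bf Step 2: separating the two sets.} We set
\[
v(\tau,x)=P_\tau1_F(x),\qquad f(\tau,x)=P_{t-\tau}1_E(x).
\]
We claim that
\begin{equation}
\label{barrier}
0\le v(\tau,x)\le w(\tau,\Lambda,\delta(x)),\qquad\mbox{ for every }x\in\R^N.
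\end{equation}
Let $\nu$ attain the minimum in \eqref{delta} at $x$, and let $\Pi(y)=h_K(\nu)-\langle y,\nu\rangle$. For $y\in F$ we have $d_K(y)\in B_L$ and $d_K(y)\le\Pi(y)\le L$, so that $\Pi(y)\in B_L$. Therefore
\[
v(\tau,x)\le P_\tau(1_{B_L}\circ\Pi)(x)=(P_\tau1_{B_L})(\delta(x)),
\]
which proves \eqref{barrier}.
\par
As a consequence, for each $(\tau,x)$ there is $\eta_*\in[0,\Lambda]$ with $w(\tau,\eta_*,\delta(x))=v(\tau,x)$. For every Lipschitz function $\Psi(\eta)\ge0$ with $\Psi(0)=0$, an integration by parts on $(0,\eta_*)$ gives
\begin{equation}
\label{parts}
0\le\int_0^\Lambda\Psi_\eta\,(v-w)_+\,d\eta=\int_0^{\eta_*}\Psi\,w_\eta\,d\eta\le\int_0^\Lambda\Psi\,w_\eta\,d\eta.
\end{equation}
We take $\Psi=z$ and use $f\le z+(f-z)_+$. This yields
\[
v\,f=\int_0^{\eta_*}f\,w_\eta\,d\eta\le\int_0^\Lambda z_\eta\,(v-w)_+\,d\eta+\int_0^\Lambda w_\eta\,(f-z)_+\,d\eta.
\]
By integrating in $x$ and using the semigroup property, we obtain
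\begin{equation}
\label{young}
\int_EP_t1_F\,dx\le H(\tau)+H^*(\tau),\qquad0<\tau<t,
\end{equation}
where
\[
H(\tau)=\int_{\R^N}\int_0^\Lambda z_\eta\,(v-w)_+\,d\eta\,dx,\qquad H^*(\tau)=\int_{\R^N}\int_0^\Lambda w_\eta\,(f-z)_+\,d\eta\,dx.
\]
\vskip.2cm\noindent
{\bf Step 3: the growth of $H$.} We prove that
\begin{equation}
\label{growth}
H(\tau_2)-H(\tau_1)\le\int_{\tau_1}^{\tau_2}\int_K\kappa(\tau,d_K)\,dx\,d\tau,\qquad0<\tau_1<\tau_2<t.
\end{equation}
Fix $\eta$ and set $Y(\tau,x)=v(\tau,x)-w(\tau,\eta,\delta(x))$. Let $\varphi\in W^{1,1}(\R^N)$ be nonnegative. Since $v_\tau=\Delta v$ and $|\nabla\delta|=1$, we have
\begin{equation}
\label{subsol}
\begin{split}
\int_{\R^N}\big[Y_\tau\,\varphi+\langle\nabla Y,\nabla\varphi\rangle\big]\,dx&=\int_{\R^N}(w_{rr}-w_\tau)\,\varphi\,dx-\int_{\R^N}\langle\nabla\delta,\nabla(w_r\,\varphi)\rangle\,dx\\
&\le\int_{\R^N}(w_{rr}-w_\tau)\,\varphi\,dx.
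\end{split}
\end{equation}
In the last line we used \eqref{super} and $w_r\ge0$.
\par
Let $z^\varepsilon$ be the convolution of $z$, in the variable $r$, with a nonnegative mollifier supported in $(-\varepsilon,\varepsilon)$. For almost every $\eta$, the function $\psi=z^\varepsilon_\eta$ is nonnegative and smooth in $(\tau,r)$. We insert $\varphi=\psi\,\min\{n\,Y_+,1\}$ in \eqref{subsol}. On the left we discard the nonnegative term containing $|\nabla Y|^2$, and on the right we use \eqref{defects} and $\varphi\le\psi$. Letting $n\to\infty$, we get the Kato-type inequality
\[
\int_{\R^N}\big[\psi\,(Y_+)_\tau+\psi_r\,\langle\nabla\delta,\nabla Y_+\rangle\big]\,dx\le\int_{\R^N}(w_{rr}-w_\tau)\,\psi\,dx.
\]
By using $|\nabla\delta|=1$ again, for almost every $\tau$ this can be written as
\[
\begin{split}
\frac{d}{d\tau}\int_{\R^N}\psi\,Y_+\,dx&\le\int_{\R^N}\big[(\psi_{rr}+\psi_\tau)\,Y_++(w_{rr}-w_\tau)\,\psi\big]\,dx\\
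&\quad-\int_{\R^N}\langle\nabla\delta,\nabla(\psi_r\,Y_+)\rangle\,dx.
\end{split}
\]
We now integrate in $\eta$. Although $\psi_r$ may change sign, \eqref{parts} with $\Psi=z^\varepsilon_r\ge0$ shows that
\[
\int_0^\Lambda\psi_r\,Y_+\,d\eta\ge0.
\]
Hence the last term gives a nonpositive contribution, by a second use of \eqref{super}. Moreover, \eqref{parts} with $\Psi=z^\varepsilon_{rr}+z^\varepsilon_\tau\ge0$ gives
\[
\int_0^\Lambda(\psi_{rr}+\psi_\tau)\,Y_+\,d\eta\le\int_0^\Lambda(z^\varepsilon_{rr}+z^\varepsilon_\tau)\,w_\eta\,d\eta.
\]
After an integration in $\tau$, we arrive at
\[
\left[\int_{\R^N}\int_0^\Lambda z^\varepsilon_\eta\,Y_+\,d\eta\,dx\right]_{\tau_1}^{\tau_2}\le\int_{\tau_1}^{\tau_2}\!\!\int_{\R^N}\int_0^\Lambda\Big[(z^\varepsilon_{rr}+z^\varepsilon_\tau)\,w_\eta+(w_{rr}-w_\tau)\,z^\varepsilon_\eta\Big]\,d\eta\,dx\,d\tau.
\]
The level sets of $\delta$ are negligible, so the integrands converge almost everywhere as $\varepsilon\to0$. Dominated convergence gives \eqref{growth}.
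\vskip.2cm\noindent
{\bf Step 4: the endpoints.} Let $\tau\to0$. Then $v\to1_F$ almost everywhere. For $r\ne\ell-b$, the function $w(\tau,\eta,r)$ tends to $1$ if $r\wedge\ell\in B_\ell$, and to $0$ otherwise. The function $z_\eta$ is continuous in $\tau$ up to $\tau=0$, with a uniform Gaussian bound. Therefore
\[
\lim_{\tau\to0}H(\tau)=\int_F\int_{\{\eta\,:\,\ell(\eta)<e_\mathcal{B}(d_K)\}}z_\eta(0,\eta,d_K)\,d\eta\,dx=\int_F\gamma_{\mathcal{B},\mathcal{A}}(d_K)\,dx.
\]
By exchanging the roles of the two chains, we also get
\[
\lim_{\tau\to t}H^*(\tau)=\int_E\gamma_{\mathcal{A},\mathcal{B}}(d_K)\,dx.
\]
We use \eqref{young} at $\tau=\tau_2$, apply \eqref{growth}, and let $\tau_1\to0$ and $\tau_2\to t$. By \eqref{coarea}, the outcome is
\begin{equation}
\label{almost}
\mathcal{D}_K(E,F)\le\int_0^t\int_K\kappa(\tau,d_K)\,dx\,d\tau=\int\left(\int_0^t\int_0^\ell\kappa(\tau,r)\,dr\,d\tau\right)d\mm_K(\ell).
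\end{equation}
\vskip.2cm\noindent
{\bf Step 5: equality on intervals.} Fix $0<\bar\ell\le L/2$. Let $\bar\eta$ be the corresponding parameter, and let $\bar w,\bar z$ be the profiles with $\eta=\bar\eta$. We run the previous steps for $K=I_{\bar\ell}$, $E=A_{\bar\ell}$ and $F=B_{\bar\ell}$. By symmetry about $\bar\ell$, we now have $v=\bar w(\tau,\delta)$ and $f=\bar z(\tau,\delta)$. Let $Q$ be the set of $(\eta,r)\in(0,\bar\eta)\times(-\infty,\bar\ell)$. Then
\[
H(\tau)=2\iint_Qz\,w_\eta\,d\eta\,dr,\qquad H^*(\tau)=2\iint_Q(\bar z-z)\,w_\eta\,d\eta\,dr.
\]
The sum equals $\int_\R v\,f\,dx$, so \eqref{young} is an equality.
\par
Next, we differentiate $H$ and integrate by parts in $\eta$:
\[
\frac12\,H'(\tau)=\iint_Q(z_\tau\,w_\eta-z_\eta\,w_\tau)\,d\eta\,dr+\int_{-\infty}^{\bar\ell}\bar z\,\bar w_\tau\,dr.
\]
We have $\bar w_\tau=\bar w_{rr}$ for $r<\bar\ell$. Also, $w_r=z_r=0$ at $r=\bar\ell$ for all $\eta\le\bar\eta$. Hence
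\[
\begin{split}
\int_{-\infty}^{\bar\ell}\bar z\,\bar w_\tau\,dr=-\int_{-\infty}^{\bar\ell}\bar z_r\,\bar w_r\,dr&=-\iint_Q(z_{r\eta}\,w_r+z_r\,w_{r\eta})\,d\eta\,dr\\
&=\iint_Q(z_\eta\,w_{rr}+z_{rr}\,w_\eta)\,d\eta\,dr.
\end{split}
\]
By \eqref{defects}, the parameters $\eta>\bar\eta$ do not contribute to $\kappa(\tau,r)$ when $r<\bar\ell$. Thus $H'(\tau)=2\int_0^{\bar\ell}\kappa(\tau,r)\,dr$, and \eqref{growth} is an equality as well. The limits computed in Step 4 then give
\[
\mathcal{D}_{I_{\bar\ell}}(A_{\bar\ell},B_{\bar\ell})=2\int_0^t\int_0^{\bar\ell}\kappa(\tau,r)\,dr\,d\tau.
\]
We insert this in \eqref{almost}, which is possible since $R_K\le L/2$, and we obtain \eqref{heat}.
\end{proof}

\section{Proof of Theorem \ref{teo:main}}
\label{sec:4}

We first compare energies for integrable kernels. We then pass to the singular kernel, and finally we show that the constant is optimal.

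\subsection{Integrable kernels}
Let $\mu$, $k_n$ and $U_\ell$ be as in Subsection \ref{sec:field}. For a bounded measurable function $v\ge0$ on $\R^n$ with compact support, we set
\[
\mathcal{F}_\mu(v)=\frac1p\iint_{\R^n\times\R^n}|v(x)-v(y)|^p\,k_n(x-y)\,dx\,dy-\frac1q\int_{\R^n}v^q\,dx.
\]

\begin{prop}
\label{prop:energy}
Let $K\subset\R^N$ be a bounded open convex set. For every bounded measurable function $u\ge0$ vanishing outside $K$, we have
\[
\mathcal{F}_\mu(u)\ge\frac12\int\mathcal{F}_\mu(U_\ell)\,d\mm_K(\ell).
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:field} (iv), we can fix $L\ge\diam K$ with $U_L(0)\ge\sup u$. For $\alpha>0$, consider the sets
\[
A^\alpha_\ell=\{r\in I_\ell\,:\,U_\ell(r)>\alpha\},\qquad0\le\ell\le L.
\]
By (ii) and (iii), they are open intervals centered at $\ell$ and increasing with $\ell$. Their length is continuous in $\ell$, because $\{U_\ell=\alpha\}$ has at most two points. Thus they form a chain $\mathcal{A}^\alpha$. We write $e_\alpha$, $\gamma^t_{\alpha,\beta}$ and $\mathcal{D}^{t,\alpha,\beta}_\Omega$ for the objects of Section \ref{sec:3} attached to $\mathcal{A}^\alpha$, $\mathcal{A}^\beta$ and the time $t$.
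\par
Let $(\Omega,v)$ be either $(K,u)$, or $(I_\ell,U_\ell)$ with $0<\ell\le L/2$. In both cases $v\le U_L(d_\Omega)$ in $\Omega$. Hence the sets $E_\alpha=\{x\in\Omega:v(x)>\alpha\}$ give admissible pairs $(E_\alpha,E_\beta)$.
\par
The function $\omega(\alpha,\beta)=(p-1)\,|\alpha-\beta|^{p-2}$ is locally integrable. For $\alpha,c,c'\ge0$ it satisfies
\begin{equation}
\label{cake}
\int_0^{c}\omega\,d\beta=\alpha^{p-1}-J_p(\alpha-c),\qquad\int_0^{c'}\!\!\int_0^{c}\omega\,d\beta\,d\alpha=\frac{c^p+(c')^p-|c-c'|^p}{p}.
\end{equation}
From the second identity we get
\[
\frac1p\iint|v(x)-v(y)|^p\,k_n(x-y)\,dx\,dy=\frac{2M}{p}\int_\Omega v^p\,dx-\iiint\omega\left(\int_{E_\alpha}P_t1_{E_\beta}\,dx\right)d\alpha\,d\beta\,d\mu(t).
\]
We express the inner integral through $\mathcal{D}^{t,\alpha,\beta}_\Omega(E_\alpha,E_\beta)$. The two terms containing $\gamma$ contribute equally, since $\omega$ is symmetric. Therefore
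\begin{equation}
\label{identity}
\mathcal{F}_\mu(v)=\int_\Omega\int_0^{v(x)}\big[\mathcal{N}(\alpha,d_\Omega(x))-\alpha^{q-1}\big]\,d\alpha\,dx-\iiint\omega\,\mathcal{D}^{t,\alpha,\beta}_\Omega(E_\alpha,E_\beta)\,d\alpha\,d\beta\,d\mu(t),
\end{equation}
where
\[
\mathcal{N}(\alpha,r)=2M\,\alpha^{p-1}-2\iint\omega\,\gamma^t_{\alpha,\beta}(r)\,d\beta\,d\mu(t).
\]
All these integrals converge absolutely. Indeed, $0\le\gamma^t_{\alpha,\beta}\le1$, and only the levels $\alpha,\beta<\max U_L$ contribute.
\par
We now compute $\mathcal{N}$. Let $e=e_\alpha(r)$. The definition of $\gamma^t_{\alpha,\beta}$ and the first identity in \eqref{cake} give
\[
\mathcal{N}(\alpha,r)=2\int_\R J_p\big(\alpha-U_e(y)\big)\,k_1\big((r\wedge e)-y\big)\,dy.
\]
The function $\ell\mapsto U_\ell(r\wedge\ell)$ is continuous. It equals $\alpha_0$ at $\ell=0$ and exceeds $\alpha$ at $\ell=L$. If $\alpha\ge\alpha_0$, it follows that $U_e(r\wedge e)=\alpha$, and equation \eqref{EL} gives $\mathcal{N}(\alpha,r)=\alpha^{q-1}$. If $\alpha<\alpha_0$, then $e=0$ and $\mathcal{N}(\alpha,r)=2M\,\alpha^{p-1}<\alpha^{q-1}$.
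\par
Consequently, the first term on the right-hand side of \eqref{identity} is at least $G\,|\Omega|$, where
\[
G=\int_0^{\alpha_0}\big(2M\,\alpha^{p-1}-\alpha^{q-1}\big)\,d\alpha.
\]
For $(\Omega,v)=(I_\ell,U_\ell)$ it is exactly $2\,\ell\,G$, because $U_\ell\ge\alpha_0$ in $I_\ell$. By \eqref{coarea} we have $|K|=\int\ell\,d\mm_K$. We use \eqref{identity} for $(K,u)$ and then Proposition \ref{prop:heat}, to get
\[
\mathcal{F}_\mu(u)\ge\frac12\int\left[2\,\ell\,G-\iiint\omega\,\mathcal{D}^{t,\alpha,\beta}_{I_\ell}(A^\alpha_\ell,A^\beta_\ell)\,d\alpha\,d\beta\,d\mu(t)\right]d\mm_K(\ell).
\]
By \eqref{identity} for $(I_\ell,U_\ell)$, the quantity in square brackets is $\mathcal{F}_\mu(U_\ell)$.
\end{proof}

\subsection{Proof of inequality \eqref{main}}
For an integer $j\ge2$, let $\mu^j$ be the restriction of $\mu_{s\,p}$ to $[1/j,j]$. We call $k^j_n$ and $U^j_\ell$ the corresponding kernels and solutions. By \eqref{subord},
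\[
k^j_N(x)\nearrow|x|^{-N-s\,p}\qquad\mbox{ and }\qquad k^j_1(r)\nearrow C_{N,s\,p}\,|r|^{-1-s\,p}.
\]
By multiplying \eqref{EL} by $U^j_\ell$ and integrating, we get
\begin{equation}
\label{nehari}
X_j(\ell):=\int_\R(U^j_\ell)^q\,dr=\iint_{\R\times\R}|U^j_\ell(r)-U^j_\ell(y)|^p\,k^j_1(r-y)\,dr\,dy.
\end{equation}
Hence $\mathcal{F}_{\mu^j}(U^j_\ell)=(1/p-1/q)\,X_j(\ell)$.
\par
Take $u\in C^\infty_0(K)\setminus\{0\}$. Since $q<p$, we can multiply $u$ by a constant so that
\begin{equation}
\label{normal}
[u]^p_{W^{s,p}(\R^N)}=\int_K|u|^q\,dx.
\end{equation}
Then $\mathcal{F}_{\mu^j}(|u|)\le(1/p-1/q)\int_K|u|^q\,dx$, and Proposition \ref{prop:energy} yields
\begin{equation}
\label{beforelimit}
\int_K|u|^q\,dx\le\frac12\int X_j(\ell)\,d\mm_K(\ell).
\end{equation}
We now let $j\to\infty$. For $\ell\le R_K$, we keep only the pairs with $y<0$ in \eqref{nehari}. This gives
\[
\left(\int_{2R_K}^\infty k^j_1\,dr\right)\int_\R(U^j_\ell)^p\,dr\le\int_\R(U^j_\ell)^q\,dr.
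\]
The first factor is positive and increases with $j$. By H\"older's inequality, $\|U^j_\ell\|_{L^p}$ and $X_j(\ell)$ are then bounded, uniformly in $j$ and $\ell\le R_K$.
\par
Fix $\ell\in(0,R_K]$ and a subsequence along which $X_j(\ell)$ tends to its upper limit. The functions $U^j_\ell$ are monotone on each side of $\ell$. By Helly's Theorem, a further subsequence converges almost everywhere to a function $V$. The convergence also holds in $L^q$, as $q<p$. Fatou's Lemma in \eqref{nehari} gives
\[
C_{N,s\,p}\,[V]^p_{W^{s,p}(\R)}\le\int_\R V^q\,dr.
\]
A function in $W^{s,p}(\R)$ which vanishes outside $I_\ell$ is a limit in $W^{s,p}(\R)$ of functions in $C^\infty_0(I_\ell)$, by dilation and mollification (see also \cite[Theorem 6]{FSV}). Thus $[V]^p_{W^{s,p}(\R)}\ge\lambda^s_{p,q}(I_\ell)\,\|V\|^p_{L^q}$. Set
\[
\lambda_0=C_{N,s\,p}\,\lambda^s_{p,q}((0,1)).
\]
By scaling, $C_{N,s\,p}\,\lambda^s_{p,q}(I_\ell)=\lambda_0\,(2\ell)^{1-s\,p-p/q}$. We conclude that
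\[
\limsup_{j\to\infty}X_j(\ell)=\int_\R V^q\,dr\le\lambda_0^{-\frac{q}{p-q}}\,(2\ell)^{1+\theta}.
\]
The measure $\mm_K$ is finite, so the reverse Fatou Lemma applies to \eqref{beforelimit}. Together with \eqref{coarea}, it gives
\[
\int_K|u|^q\,dx\le\lambda_0^{-\frac{q}{p-q}}\,2^\theta\int\ell^{1+\theta}\,d\mm_K(\ell)=\lambda_0^{-\frac{q}{p-q}}\,2^\theta\,(1+\theta)\int_Kd_K^{\,\theta}\,dx.
\]
By \eqref{normal}, this means that
\[
\frac{[u]^p_{W^{s,p}(\R^N)}}{\|u\|^p_{L^q(K)}}=\left(\int_K|u|^q\,dx\right)^{-\frac{p-q}{q}}\ge\mathcal{M}\,\left(\int_Kd_K^{\,\theta}\,dx\right)^{-\frac{p-q}{q}},
\]
and \eqref{main} is proved.

\subsection{Optimality of the constant}
\label{sec:sharp}
For $N=1$, equality in \eqref{main} follows from the scaling law above. Let $N\ge2$, and write
\[
K=\big\{(x',x_N)\,:\,x'\in K',\ g(x')<x_N<g(x')+h(x')\big\}.
\]
Here $K'\subset\R^{N-1}$ is open and convex, while $g$ and $h>0$ are locally Lipschitz in $K'$. The distance from $\partial K^\varrho$ does not exceed the distance from the endpoints of the vertical chord. Therefore
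\begin{equation}
\label{vertical}
\int_{K^\varrho}d_{K^\varrho}^{\,\theta}\,dx\le\frac{\varrho^{N-1}}{2^\theta\,(1+\theta)}\int_{K'}h^{1+\theta}\,dx'.
\end{equation}
Suppose that $u\in L^p(\R^N)$ satisfies $\|u(\cdot+\xi)-u\|_{L^p}\le C\,\min\{1,|\xi|\}$, and set $u_\varrho(x)=u(x'/\varrho,x_N)$. By dominated convergence, as $\varrho\to+\infty$,
\begin{equation}
\label{thin}
\begin{split}
\frac{[u_\varrho]^p_{W^{s,p}(\R^N)}}{\varrho^{N-1}}&=\int_{\R^N}\frac{\big\|u\big(\cdot+(\xi'/\varrho,\xi_N)\big)-u\big\|^p_{L^p}}{|\xi|^{N+s\,p}}\,d\xi\\
&\longrightarrow C_{N,s\,p}\int_{\R^{N-1}}[u(x',\cdot)]^p_{W^{s,p}(\R)}\,dx'.
\end{split}
\end{equation}
We apply this to
\[
u(x)=\zeta(x')\,\phi\left(\frac{x_N-g(x')}{h(x')}\right),\qquad0\le\zeta\in C^\infty_0(K'),\quad\phi\in C^\infty_0((0,1)).
\]
The function $u_\varrho$ is Lipschitz with compact support in $K^\varrho$, so it can be used to bound $\lambda^s_{p,q}(K^\varrho)$. We get
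\[
\limsup_{\varrho\to+\infty}\varrho^{(N-1)\frac{p-q}{q}}\,\lambda^s_{p,q}(K^\varrho)\le C_{N,s\,p}\,\frac{[\phi]^p_{W^{s,p}(\R)}}{\|\phi\|^p_{L^q}}\,\frac{\displaystyle\int_{K'}\zeta^p\,h^{1-s\,p}\,dx'}{\displaystyle\left(\int_{K'}\zeta^q\,h\,dx'\right)^{p/q}}.
\]
We take the infimum in $\phi$ and let $\zeta$ increase to $h^{s\,p/(p-q)}$. The right-hand side then tends to
\[
\lambda_0\,\left(\int_{K'}h^{1+\theta}\,dx'\right)^{-\frac{p-q}{q}}.
\]
In view of \eqref{vertical}, the upper limit of the left-hand side of \eqref{main} along $K^\varrho$ is at most $\mathcal{M}$. The lower limit is at least $\mathcal{M}$ by \eqref{main} itself. This ends the proof of Theorem \ref{teo:main}.\qed

\section{Some consequences}
\label{sec:consequences}

In this section $K\subset\R^N$ is a bounded open convex set. We begin with the fractional version of the estimates of \cite{AGS,PP}.

\begin{coro}[Volume and perimeter]
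\label{coro:perimeter}
With the assumptions and notation of Theorem \ref{teo:main}, we have
\[
\lambda^s_{p,q}(K)\,|K|^\frac{p-q}{q}\ge\mathcal{M}\,\left(\frac{\Gamma(N+\theta+1)}{N!\,\Gamma(\theta+1)}\right)^\frac{p-q}{q}\left(\frac{\Per(K)}{N\,|K|}\right)^{s\,p}.
\]
The constant is optimal. For $N\ge2$ it is approached by stretching a simplex as in \eqref{stretch}.
\end{coro}

\begin{proof}
We need a sharp bound on the moments of $d_K$ (compare \cite{PP}), whose short proof we recall. By the Brunn-Minkowski inequality, $r\mapsto|K_r|^{1/N}$ is concave on $[0,R_K]$. The right derivative of $|K_r|$ at $r=0$ is $-\Per(K)$. Hence
\[
|K_r|\le|K|\,\left(1-\frac{r\,\Per(K)}{N\,|K|}\right)^N_+.
\]
We multiply by $\theta\,r^{\theta-1}$ and integrate, to get
\begin{equation}
\label{moment}
\int_Kd_K^{\,\theta}\,dx\le\frac{N!\,\Gamma(\theta+1)}{\Gamma(N+\theta+1)}\,|K|\,\left(\frac{N\,|K|}{\Per(K)}\right)^\theta.
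\end{equation}
The inequality follows from \eqref{main} and \eqref{moment}. If $K$ is a simplex, $K_r$ is homothetic to $K$ with ratio $1-r/R_K$, so \eqref{moment} is an equality. The sets $K^\varrho$ are then simplices too, and optimality follows from Theorem \ref{teo:main}.
\end{proof}

\begin{coro}[Fractional torsional rigidity]
\label{coro:torsion}
For every $0<s<1$, inequality \eqref{torsion} holds. For the half-Laplacian we also have
\[
T_{1/2}(K)\le\frac{\pi\,N}{2\,(N+1)}\,\frac{|K|^2}{\Per(K)}.
\]
Both constants are optimal.
\end{coro}

\begin{proof}
The quadratic form of $(-\Delta)^s$ on $\R^N$ is $c_N\,[u]^2_{W^{s,2}(\R^N)}$, where the normalization constants satisfy $c_N\,C_{N,2s}=c_1$. Moreover, $1/T_s(K)=c_N\,\lambda^s_{2,1}(K)$. Thus \eqref{main} reads
\[
T_s(K)\le4^s\,(1+2s)\,T_s((0,1))\int_Kd_K^{2s}\,dx.
\]
The torsion function of $(0,1)$ is $r^s\,(1-r)^s/\Gamma(1+2s)$, see \cite{Ge}. By the duplication formula,
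\[
4^s\,(1+2s)\,T_s((0,1))=\frac{4^s\,\Gamma(1+s)^2}{\Gamma(1+2s)^2}=\frac{\pi}{4^s\,\Gamma\left(s+\frac12\right)^2}.
\]
The second estimate is Corollary \ref{coro:perimeter} with $p=2$, $q=1$ and $s=1/2$.
\end{proof}

Our last application concerns the {\it fractional perimeter} $\Per_s(K)=[1_K]_{W^{s,1}(\R^N)}$. The Hardy inequality for $p=1$ of \cite{BSZ} gives the next estimate with $2$ in place of $2^{2-s}$.

\begin{coro}[Fractional perimeter]
For every $0<s<1$ we have
\[
\Per_s(K)\ge\frac{2^{2-s}}{s}\,C_{N,s}\int_K\frac{dx}{d_K^s},
\]
and the constant is optimal.
\end{coro}

\begin{proof}
We use Proposition \ref{prop:heat} with $A_\ell=B_\ell=I_\ell$ and $E=F=K$. In this case $e_\mathcal{A}=0$ and $\gamma_{\mathcal{A},\mathcal{B}}=0$. By subtracting \eqref{heat} from the identity $|K|=\frac12\int|I_\ell|\,d\mm_K$, we obtain
\[
\int_KP_t1_{\R^N\setminus K}\,dx\ge\frac12\int\left(\int_{I_\ell}P_t1_{\R\setminus I_\ell}\,dr\right)d\mm_K(\ell).
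\]
We integrate with respect to $2\,d\mu_s(t)$ and use \eqref{subord}. Since $\Per_s(I_\ell)=4\,(2\ell)^{1-s}/(s\,(1-s))$, the inequality follows from \eqref{coarea}.
\par
For $N=1$ it is an identity. For $N\ge2$, we use the notation of Subsection \ref{sec:sharp}. The limit \eqref{thin} is also valid for $p=1$ and $u=1_K$. Together with the comparison with vertical chords, it gives
\[
\frac{\Per_s(K^\varrho)}{\varrho^{N-1}}\longrightarrow\frac{4\,C_{N,s}}{s\,(1-s)}\int_{K'}h^{1-s}\,dx',\qquad\frac{1}{\varrho^{N-1}}\int_{K^\varrho}\frac{dx}{d_{K^\varrho}^s}\ge\frac{2^s}{1-s}\int_{K'}h^{1-s}\,dx'.
\]
This proves optimality.
\end{proof}

\appendix

\section{The one-dimensional problem}
\label{app}

Here we prove Proposition \ref{prop:field}, by the classical monotone iteration for sublinear equations. The kernel $k=k_1$ of \eqref{kernels} is even, positive and strictly decreasing on $[0,+\infty)$, and its integral is $M$. For a bounded measurable function $v\ge0$ on $\R$ and for $r\in\R$, we set
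\[
\Phi_{v,r}(\alpha)=2\int_\R J_p\left(1-\frac{v(y)}{\alpha}\right)k(r-y)\,dy-\alpha^{q-p},\qquad\alpha>0.
\]
This function is continuous and strictly increasing. It tends to $-\infty$ as $\alpha\to0$, and to $2M$ as $\alpha\to+\infty$. We call $S[v](r)$ its only zero. Observe that $S[0]\equiv\alpha_0$. For a positive value $U_\ell(r)$, equation \eqref{EL} is equivalent to $U_\ell(r)=S[U_\ell](r)$.

\begin{lm}
\label{lm:S}
The map $S$ has the following properties:
\begin{itemize}
\item[(a)] if $v\le\widetilde v$ almost everywhere, then $S[v]\le S[\widetilde v]$;
\item[(b)] if $c>1$, then $S[c\,v]<c\,S[v]$;
\item[(c)] if $v_n\to v$ almost everywhere with a uniform bound, and $r_n\to r$, then $S[v_n](r_n)\to S[v](r)$;
\item[(d)] if $v(y)$ is a nonincreasing function of $|y-\ell|$, with compact support and positive integral, then $S[v](r)$ is a strictly decreasing function of $|r-\ell|$.
\end{itemize}
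\end{lm}

\begin{proof}
Property (a) follows from $\Phi_{\widetilde v,r}\le\Phi_{v,r}$, and (b) from $\Phi_{c\,v,r}(c\,\alpha)>\Phi_{v,r}(\alpha)$. In case (c), we have $\Phi_{v_n,r_n}\to\Phi_{v,r}$ pointwise. These functions are strictly increasing, so their zeros converge.
\par
For (d), we write
\[
\Phi_{v,r}(\alpha)=2M-\alpha^{q-p}-2\,(k*f)(r),\qquad f=1-J_p\left(1-\frac v\alpha\right).
\]
The function $f$ is a nontrivial positive superposition of characteristic functions of bounded intervals centered at $\ell$. The convolution of $k$ with each of them is strictly decreasing in $|r-\ell|$. Hence $\Phi_{v,r}(\alpha)$ is strictly increasing in $|r-\ell|$, and (d) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:field}]
{\bf Existence.} Fix $\ell\ge0$, and set $v_0=0$ and $v_{n+1}=1_{[0,2\ell]}\,S[v_n]$. By (a), this sequence is nondecreasing. Take $c>0$ so large that $c^{q-p}\le2\int_{2\ell}^\infty k\,dr$. Then $S[c\,1_{[0,2\ell]}]\le c$ on $[0,2\ell]$, so $v_n\le c$ for all $n$. By (c), the limit $U_\ell$ solves
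\begin{equation}
\label{fixed}
v=1_{[0,2\ell]}\,S[v].
\end{equation}
This gives (i) and $U_0(0)=\alpha_0$. By (a) and induction, every $v_n$ is nondecreasing with respect to $\ell$, and so is $U_\ell$. By (d) and induction, $U_\ell(r)$ is a nonincreasing function of $|r-\ell|$. One more application of (d) gives (ii).
\vskip.2cm\noindent
{\bf Uniqueness and continuity.} Let $v,\widetilde v$ be two bounded nonnegative solutions of \eqref{fixed}. They are continuous and positive on $[0,2\ell]$. Suppose that the maximum $c$ of $v/\widetilde v$ on this interval exceeds $1$. Then (a) and (b) give $v\le S[c\,\widetilde v]<c\,\widetilde v$ on $[0,2\ell]$, a contradiction. By symmetry, $v=\widetilde v$.
\par
Now let $\ell_n\to\ell$ monotonically. The functions $U_{\ell_n}$ converge pointwise and boundedly to some $v$. By (c), $v$ satisfies \eqref{fixed} almost everywhere. Thus $v=U_\ell$ almost everywhere, by uniqueness. Every sequence has a monotone subsequence, so (c) shows that $(\ell,r)\mapsto S[U_\ell](r)$ is continuous. This completes the proof of (iii).
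\vskip.2cm\noindent
{\bf Growth.} We write $U=U_\ell$, and denote by $C$ constants depending only on $p$ and $\mu$. The right-hand side of \eqref{EL} at $r=0$ is positive. Hence
\[
\int_\R\big(U(y)-U(0)\big)_+^{p-1}\,k(y)\,dy\le M\,U(0)^{p-1},\qquad\mbox{ and so }\qquad\int_\R U^{p-1}\,k\,dy\le C\,U(0)^{p-1}.
\]
For $r,\rho\ge0$ we have $g^1_t(r+\rho)\le g^1_t(r)\,e^{-\rho^2/(4t)}$. Since $\mu$ has compact support, it follows that $\int_r^\infty k\,dy\le C\,k(r)$ for $r\ge0$. We integrate \eqref{EL} over $[0,2\ell]$. The pairs with both points in this interval cancel by antisymmetry. By using (ii), we get
\[
2\,\ell\,U(0)^{q-1}\le\int_0^{2\ell}U^{q-1}\,dr=4\int_0^{2\ell}U(r)^{p-1}\left(\int_r^\infty k\,dy\right)dr\le C\,U(0)^{p-1}.
\]
Since $q<p$, this proves (iv).
\end{proof}

\end{document}
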